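\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sn}{\mathcal{S}_{\mathrm{nor}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

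\title[Co-amenable subalgebras of full factors]{Co-amenable Subalgebras of Full Factors:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{von Neumann algebra; full factor; co-amenable inclusion; correspondence}
\subjclass[2010]{46L10, 46L36}

\begin{abstract}
We give a short proof of the theorem of Bannon, Marrakchi and Ozawa that, for a co-amenable subalgebra $N$ with expectation in a separable full factor $M$, a fixed projection of $N'\cap M$ is minimal in all the algebras $N'\cap M^\omega$. The proof is the same for factors of every type, and it uses neither index theory nor continuous cores. In the appendix, we show by elementary means that a conditional expectation yields a weak containment of standard forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\subset M$ be von Neumann algebras acting on a Hilbert space. One says that $N$ is \emph{co-amenable} in $M$ when $M'$ is the range of a conditional expectation, possibly non-normal, defined on $N'$. This condition does not depend on the representation of $M$. It goes back to Popa \cite{Po86} and is the counterpart of the existence of an invariant mean on a coset space.

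In \cite[Problem 3.3.2]{Po86}, Popa asked whether \emph{fullness}, the absence of non-trivial central sequences, passes from a $\II_1$ factor to its co-amenable subfactors. Positive answers were found for subfactors of finite index by Pimsner and Popa \cite{PiPo86}, and for crossed products by amenable groups by B\'edos \cite{Be90} and Bisch \cite{Bi90}. Bannon, Marrakchi and Ozawa settled the question, for factors of all types, with the following theorem. Here \emph{separable} refers to the predual, and \emph{with expectation} means that $N$ is the range of a faithful normal conditional expectation on $M$.

\begin{letterthm}[{\cite[Theorem A]{BMO19}}]\label{main}
Suppose that $N$ is a co-amenable von Neumann subalgebra with expectation of a separable full factor $M$. Then some non-zero projection $p\in N'\cap M$ satisfies $p(N'\cap M^\omega)p=\C p$ for every $\omega\in\beta\N$.
\end{letterthm}

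\begin{lettercor}[{\cite[Corollary B]{BMO19}}]\label{cor}
In this situation, if $N$ is a factor, then it is full. If $N'\cap M=\C$, then $N'\cap M^\omega=\C$ for every $\omega\in\beta\N$.
\end{lettercor}

The proof in \cite{BMO19} consists of two reductions. For a $\II_1$ factor, an averaging argument and Popa's intertwining criterion show that a corner of $(N'\cap M^\omega)'\cap M$ has finite index, and the Pimsner--Popa theorem is then invoked. A general factor is tensored with a free Araki--Woods factor and replaced by a corner of the continuous core. This requires the fullness theorems for tensor products \cite{HMV16} and for cores \cite{Ma16}, and coming back to $M$ requires a result of Ando and Haagerup \cite{AH12} and the structure of type $\III_1$ factors. We know of no other proof. The averaging argument was extended to non-tracial algebras in \cite[Section 4]{IM19}, and the first reduction was carried over to equivalence relations in \cite{Ha26}.

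The purpose of this note is to prove Theorem \ref{main} without either reduction. Our model is a familiar fact about groups: a unitary representation $\pi$ with a non-zero vector fixed by a co-amenable subgroup is amenable in the sense of Bekka \cite{Bk90}, so that $1\prec\overline{\pi}\otimes\pi$. If Theorem \ref{main} fails, then weakly null sequences in $M$ which asymptotically commute with $N$ produce an $M$-$M$-correspondence $\cH$ that is amenable for the same reason. Since $\cH$ is made of sequences in $M$, its conjugate is weakly contained in $\rL^2(M)$. One tensor factor can therefore be dropped:
\[
\rL^2(M)\ \prec\ \overline{\cH}\otimes_M\cH\ \prec\ \rL^2(M)\otimes_M\cH\ \cong\ \cH .
\]
But the sequences are weakly null, so the compact operators act as zero on $\cH$. This contradicts the characterization of fullness by compact operators, due to Connes and Marrakchi (Theorem \ref{compacts}).

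That characterization is the only result on full factors used in the proof of Theorem \ref{main}. The idea of playing it against co-amenability comes from \cite[Proposition 3.2]{BMO19}. There it is applied after the reduction to type $\II_1$, and here it is applied to $M$ itself. Amenable correspondences were introduced by Anantharaman-Delaroche \cite{AD95}; see also \cite[Section 2.5]{PV11}. The first weak containment above rests on Theorem \ref{weak containment}, which is deduced in \cite[Corollary A.2]{BMO19} from an interpolation theorem of Pisier and Haagerup and from the theory of selfpolar forms. We give an independent, elementary proof in the appendix. Thus no result of \cite{BMO19} is assumed.

\section{Preliminaries}

\subsection{Ultrapowers}
We write $M^\omega$ for the Ocneanu ultrapower of a separable von Neumann algebra $M$ \cite{Oc85,AH12}. Its elements are represented by certain bounded sequences $(x_n)_n$ in $M$, and such a sequence represents $0$ when it tends to $0$ $*$-strongly along $\omega$. The constant sequences form a von Neumann subalgebra $M\subset M^\omega$, and the weak$^*$ limit $\rE((x_n)_n)=\lim_{n\to\omega}x_n$ is a faithful normal conditional expectation onto it. If $N\subset M$ is with expectation, then $N^\omega\subset M^\omega$. If $\omega$ is principal, then $M^\omega=M$.

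\subsection{Standard form}
We let $M$ act on its standard Hilbert space $\rL^2(M)$, with right action $\zeta b=Jb^*J\zeta$. Inner products are linear in the first variable. Let $\vp$ be a faithful normal state with vector $\xi=\vp^{1/2}$, modular operator $\Delta$ and modular group $\sigma^\vp$. Then $M\xi$ is a core for $\Delta^{1/2}$, and
\[
\Delta^{1/2}a\xi=\xi a,\qquad \langle \xi a,\xi b\rangle=\vp(ab^*)\qquad(a,b\in M).
\]
By Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}, a von Neumann subalgebra is the range of a $\vp$-preserving conditional expectation exactly when it is globally invariant under $\sigma^\vp$.

\subsection{Correspondences}
An $M$-$Q$-correspondence is a Hilbert space $\cH$ with commuting normal representations of $M$ and $Q\op$. We denote by $\pi_\cH$ the resulting representation of $M\odot Q\op$, and by $\overline{\cH}$ the conjugate $Q$-$M$-correspondence. Weak containment $\cH\prec\cK$ means that $\|\pi_\cH(X)\|\le\|\pi_\cK(X)\|$ for all $X\in M\odot Q\op$. It holds as soon as the state given by a cyclic unit vector of $\cH$ is a pointwise limit of vector states of $\cK$. The correspondence $\rL^2(M)$ is isomorphic to its conjugate and is a unit for Connes' tensor product $\otimes_M$. We use two standard facts.
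\begin{itemize}
\item[(C1)] Weak containment is preserved by conjugation, and by tensoring with a fixed correspondence \cite[Lemma 1.7]{AD95}.
\item[(C2)] If $M$ and $Q\op$ act faithfully on $\cH$ as each other's commutants, then $\overline{\cH}\otimes_M\cH\cong\rL^2(Q)$ as $Q$-$Q$-correspondences \cite[Proposition 3.1]{Sa83}.
\end{itemize}
The next statement is proved in the appendix.

\begin{thm}\label{weak containment}
Let $M\subset Q$ be separable von Neumann algebras. If there is a conditional expectation of $Q$ onto $M$, normal or not, then $\rL^2(M)\prec\rL^2(Q)$ as $M$-$M$-correspondences.
\end{thm}

\subsection{Full factors}
A factor $M$ is \emph{full} if each bounded net $(x_i)_i$ in $M$ with $\|x_i\vp-\vp x_i\|\to0$ for all $\vp\in M_*$ is asymptotically scalar in the strong topology. A separable factor with $M'\cap M^\omega=\C$ for a free ultrafilter $\omega$ is full; see \cite{Co74} and \cite[Section 5]{AH12}.

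\begin{thm}[{\cite[Theorem 2.1]{Co76}, \cite[Theorem A]{Ma18}}]\label{compacts}
If $M$ is a full factor, then every compact operator on $\rL^2(M)$ lies in the norm closure of $\pi_{\rL^2(M)}(M\odot M\op)$.
\end{thm}

\section{Proof of the main theorem}

In this section, $M\subset\B(\rL^2(M))$ is a separable factor, $N\subset M$ is a von Neumann subalgebra and $B=N'\cap M$. Let $\cS$ be the set of completely positive maps $\Theta\colon\B(\rL^2(M))\to\B(\rL^2(M))$ which vanish on the compact operators and satisfy
\[
\Theta(aTb)=a\Theta(T)b\qquad(a,b\in N\cup M',\ T\in\B(\rL^2(M))).
\]
This identity forces $\Theta(M)\subset M$ and $\Theta(1)\in B$. Let $\Sn$ be the set of those $\Theta\in\cS$ whose restriction to $M$ is normal.

Suppose that $(x_n)_n$ is a bounded sequence in $M$ such that, along an ultrafilter $\omega$, we have $x_n\to0$ weakly and $ax_n-x_na\to0$ strongly for all $a\in N$. Then the weak$^*$ limit
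\begin{equation}\label{sequence}
\Theta(T)=\lim_{n\to\omega}x_n^*Tx_n
\end{equation}
defines an element of $\cS$. Indeed, bimodularity is clear, and $kx_n\to0$ strongly along $\omega$ whenever $k$ is compact.

Fullness and co-amenability enter only through the following proposition.

\begin{prop}\label{key}
If $M$ is full and $N\subset M$ is co-amenable, then no element of $\Sn$ is unital.
\end{prop}
\begin{proof}
Suppose that $\Theta\in\Sn$ is unital, and let $\Theta=V^*\pi(\,\cdot\,)V$ be its minimal Stinespring dilation. The compact operators form an ideal on which $\Theta$ vanishes, so $\pi$ vanishes on them too. For $b\in N\cup M'$, bimodularity gives $(\pi(b)V-Vb)^*(\pi(b)V-Vb)=0$, that is, $\pi(b)V=Vb$.

Let $\cH$ be the closed linear span of $\pi(M)V\rL^2(M)$. It is invariant under $\pi(M)$ and $\pi(M')$, so we may put $a\eta b=\pi(aJb^*J)\eta$ for $a,b\in M$ and $\eta\in\cH$. For vectors $\eta_j=\pi(c_j)V\zeta_j$ with $c_j\in M$ and $\zeta_j\in\rL^2(M)$, the coefficient
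\[
\langle a\eta_1b,\eta_2\rangle=\langle\Theta(c_2^*ac_1)\zeta_1b,\zeta_2\rangle
\]
is normal in $a$ and in $b$. Hence $\cH$ is an $M$-$M$-correspondence, and it is separable because $M$ is. Since $\pi$ kills the compact operators,
\begin{equation}\label{essential}
\|\pi_\cH(X)\|\le\|\pi_{\rL^2(M)}(X)-k\|\qquad(X\in M\odot M\op,\ k\text{ compact}).
\end{equation}
Taking $k=0$ gives $\cH\prec\rL^2(M)$, and so $\overline{\cH}\prec\rL^2(M)$.

From now on, restrict $\pi(M)$ and $\pi(M')$ to $\cH$, and view $V$ as an isometry into $\cH$. Define a separable von Neumann algebra $Q$ by $Q\op=\pi(M)'\subset\B(\cH)$. The right action embeds $M$ in $Q$, with $M\op=\pi(M')$. Let $\Phi\colon N'\to M'$ be a conditional expectation. Since $V$ intertwines the left actions of $N$, we have $V^*SV\in N'$ for all $S\in\pi(M)'$. We thus obtain a unital completely positive map
\[
\pi(M)'\ni S\longmapsto\pi(\Phi(V^*SV))\in\pi(M').
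\]
It fixes $\pi(M')$ pointwise, because $V^*\pi(b)V=b$ for $b\in M'$. So there is a conditional expectation of $Q$ onto $M$. Theorem \ref{weak containment}, (C2) and (C1) now give
\[
\rL^2(M)\prec\rL^2(Q)\cong\overline{\cH}\otimes_M\cH\prec\rL^2(M)\otimes_M\cH\cong\cH
\]
as $M$-$M$-correspondences. By \eqref{essential}, it follows that
\[
\|\pi_{\rL^2(M)}(X)\|\le\|\pi_{\rL^2(M)}(X)-k\|
\]
for all $X$ and all compact $k$. Theorem \ref{compacts} allows us to let $\pi_{\rL^2(M)}(X)$ tend in norm to a rank one projection $k$, which is a contradiction.
\end{proof}

The expectation onto $N$ enters only through the next lemma.

\begin{lem}\label{diffuse}
Suppose that $N\subset M$ is with expectation. If $z\in B$ is a non-zero projection and $zBz$ is diffuse, then $z=\Theta(1)$ for some $\Theta\in\Sn$.
\end{lem}
\begin{proof}
Take a faithful normal state $\vp$ on $M$ which is preserved by the expectation onto $N$. Then $\sigma^\vp$ leaves $N$ globally invariant, hence also $B$. So there is a $\vp$-preserving conditional expectation $\rE_B\colon M\to B$.

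The set $\cS_z=\{\Theta\in\cS\mid\Theta(1)=z\}$ is convex, and compact for pointwise weak$^*$ convergence. Let $a\in M$ be self-adjoint. A maximal abelian subalgebra of $zBz$ containing $z\rE_B(a)z$ is diffuse, so it contains a weakly null sequence $(u_n)_n$ of unitaries of $zBz$. By \eqref{sequence}, this sequence and a free ultrafilter $\omega$ define a map $\Theta_a\in\cS_z$ with
\[
\vp(\Theta_a(a))=\lim_{n\to\omega}\vp(u_n^*\rE_B(a)u_n)=\vp(z\rE_B(a)z)=\vp(zaz).
\]
Thus no self-adjoint $a\in M$ strictly separates the functional $\vp(z\cdot z)$ from the weak$^*$ compact convex set $\{\vp\circ\Theta|_M\mid\Theta\in\cS_z\}\subset M^*$. By the Hahn--Banach theorem, some $\Theta\in\cS_z$ satisfies $\vp\circ\Theta|_M=\vp(z\cdot z)$. Since $\vp$ is faithful and normal, $\Theta|_M$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a maximal family $(q_j)_j$, possibly empty, of mutually orthogonal non-zero projections of the form $q_j=\Theta_j(1)$ with $\Theta_j\in\Sn$. Each $\Theta_j$ is a contraction with values in $q_j\B(\rL^2(M))q_j$, so $\sum_j\Theta_j$ converges pointwise strongly to an element of $\Sn$. By Proposition \ref{key}, the projection $z=1-\sum_jq_j\in B$ is non-zero. We claim that
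\begin{equation}\label{vanishing}
z\Theta(1)z=0\qquad\text{for all }\Theta\in\Sn.
\end{equation}
Otherwise, Borel functional calculus applied to $z\Theta(1)z$ gives a positive $b\in zBz$ such that $b\Theta(1)b$ is a non-zero projection under $z$. Since $b\Theta(\,\cdot\,)b\in\Sn$, this contradicts maximality.

Let $\omega\in\beta\N$ and $x\in N'\cap M^\omega$. Then $\rE(x)\in B$, and \eqref{sequence} applies to a sequence representing $y=x-\rE(x)$. The resulting map satisfies $\Theta(a)=\rE(y^*ay)$ for $a\in M$, so it belongs to $\Sn$. By \eqref{vanishing} we have $\rE(zy^*yz)=0$, whence $yz=0$. Therefore
\begin{equation}\label{gap}
(N'\cap M^\omega)z=Bz\qquad\text{for all }\omega\in\beta\N.
\end{equation}

Finally, Lemma \ref{diffuse} and \eqref{vanishing} show that $zBz$ is not diffuse. Let $p$ be a minimal projection of $zBz$. By \eqref{gap}, we get $p(N'\cap M^\omega)p=pBp=\C p$ for every $\omega\in\beta\N$.
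\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $N$ is a factor, and let $x=(x_n)_n\in N'\cap N^\omega$. Then $x$ commutes with $p$, so $xp=\lambda p$ for some $\lambda\in\C$. In other words, $(x_n-\lambda)p\to0$ $*$-strongly along $\omega$. Since $a\mapsto ap$ is an isomorphism of $N$ onto $Np$, we get $x=\lambda$. Hence $N$ is full. If $N'\cap M=\C$, then $p=1$, which gives the second assertion.
\end{proof}

\begin{rem}
We obtained \eqref{gap} without using the expectation onto $N$. In particular, $N'\cap M^\omega=\C$ for \emph{every} irreducible co-amenable subfactor $N$ of a separable full factor $M$. The expectation cannot be dropped from Theorem \ref{main} itself, as a diffuse maximal abelian subalgebra of $\B(\ell^2)$ shows.
\end{rem}

\appendix

\section{Conditional expectations and weak containment}

When $M$ is tracial, Theorem \ref{weak containment} follows from Day's convexity trick and the Powers--St\o rmer inequality, as in Connes' treatment of hypertraces \cite{Co76}; for the semifinite case, see \cite[Proposition 3.6]{AD95}. We follow the same pattern with the KMS identity in place of the trace identity. States satisfying such an identity are also used by Kumar and Wirth \cite{KW26} to characterize relative amenability. The following estimate takes the place of the Powers--St\o rmer inequality.

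\begin{lem}\label{estimate}
Let $\psi$ be a faithful normal state on a von Neumann algebra $Q$, with vector $\eta=\psi^{1/2}$ and modular operator $D$. Let $x,y\in Q$ be contractions, and suppose that the functional $\rho(T)=\psi(xT-Ty)$ on $Q$ has norm at most $\delta\in(0,1]$. Then both vectors
\[
x\eta-(1+D)^{-1}(x+y)\eta\qquad\text{and}\qquad \eta x-D^{1/2}(1+D)^{-1}(x+y)\eta
\]
have norm at most $4\delta^{1/4}$.
\end{lem}
\begin{proof}
Let $T\in Q$ be self-adjoint with $\psi(T^2)\le1$, and let $e$ be the spectral projection of $|T|$ for $(\delta^{-1/2},\infty)$. Then $\psi(e)\le\delta$. By the Cauchy--Schwarz inequality, the numbers
\[
\psi(xex^*)=\psi(ex^*y)+\rho(ex^*)\quad\text{and}\quad\psi(y^*ey)=\psi(xy^*e)-\rho(y^*e)
\]
are at most $\delta^{1/2}+\delta\le2\delta^{1/2}$. A second application of Cauchy--Schwarz gives
\[
|\rho(T)|\le|\rho(T(1-e))|+|\psi(xeT)|+|\psi(Tey)|\le\delta^{1/2}+2\sqrt2\,\delta^{1/4}\le4\delta^{1/4}.
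\]

Put $G=(1+D)^{1/2}$. For an arbitrary $T=T_1+\ri T_2\in Q$, with $T_1,T_2$ self-adjoint, we have $\|GT\eta\|^2=\psi(T^*T+TT^*)=2\psi(T_1^2)+2\psi(T_2^2)$. Hence $|\rho(T^*)|\le4\delta^{1/4}\|GT\eta\|$. On the other hand,
\[
\rho(T^*)=\psi(T^*x+xT^*)-\psi(T^*(x+y))=\langle Gx\eta-G^{-1}(x+y)\eta,\,GT\eta\rangle .
\]
The space $GQ\eta$ is dense, since $Q\eta$ is a core for $G$. Therefore
\[
\|Gx\eta-G^{-1}(x+y)\eta\|\le4\delta^{1/4}.
\]
It remains to apply the contractions $G^{-1}$ and $D^{1/2}G^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak containment}]
Let $\Psi\colon Q\to M$ be a conditional expectation. Fix a faithful normal state $\vp$ on $M$, with vector $\xi$ and modular operator $\Delta$. Let $\cA\subset M$ be the weak$^*$ dense $*$-algebra of entire elements for $\sigma^\vp$, and put $x'=\sigma^\vp_{-\ri}(x)$ for $x\in\cA$. Recall that $\cA\xi$ is a core for $\Delta$, that $x'\xi=\Delta x\xi$, and that $\vp(xa)=\vp(ax')$ for all $a\in M$.

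The state $\vp\circ\Psi$ extends $\vp$ and vanishes on $xT-Tx'$ for all $x\in\cA$ and $T\in Q$. It is a weak$^*$ limit of faithful normal states $\psi_i$ on $Q$. Thus $\psi_i|_M\to\vp$ weakly in $M_*$, and for each $x\in\cA$ the functionals $T\mapsto\psi_i(xT-Tx')$ tend to $0$ weakly in $Q_*$. By Mazur's theorem, applied in $M_*\oplus(Q_*)^F$ for finite sets $F\subset\cA$, we may pass to a net of convex combinations for which all these limits hold in norm.

Let $\eta_i$ and $D_i$ be the vector and the modular operator of $\psi_i$. Let $\cK$ be the Hilbert space ultrapower of $\rL^2(Q)$ along a cofinal ultrafilter on the index set. Since $\psi_i|_M\to\vp$, the formulas
\[
W(a\xi)=(a\eta_i)_i,\qquad W'(\xi a)=(\eta_ia)_i\qquad(a\in M)
\]
define isometries $W,W'\colon\rL^2(M)\to\cK$. We show that they are equal.

Consider the positive contractions $R=((1+D_i)^{-1})_i$ on $\cK$ and $R_0=(1+\Delta)^{-1}$ on $\rL^2(M)$. Put $f(t)=\sqrt{t(1-t)}$, so that $f((1+s)^{-1})=s^{1/2}(1+s)^{-1}$ for $s\ge0$. Let $x\in\cA$ and $\zeta=(x+x')\xi=(1+\Delta)x\xi$. Lemma \ref{estimate}, applied to a scalar multiple of the pair $(x,x')$, gives
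\[
RW\zeta=W(x\xi)=WR_0\zeta\qquad\text{and}\qquad f(R)W\zeta=W'(\xi x).
\]
The vectors $\zeta$ are dense in $\rL^2(M)$, so the first identity says that $RW=WR_0$. By polynomial approximation, $f(R)W=Wf(R_0)$. The second identity now reads
\[
W'(\xi x)=Wf(R_0)\zeta=W\Delta^{1/2}x\xi=W(\xi x).
\]
As $\xi\cA$ is dense, $W=W'$. Consequently, along the ultrafilter,
\[
\lim_i\langle a\eta_ib,\eta_i\rangle=\langle W'(\xi b),W(a^*\xi)\rangle=\langle a\xi b,\xi\rangle\qquad(a,b\in M).
\]
Since $\xi$ is cyclic, this proves that $\rL^2(M)\prec\rL^2(Q)$.
\end{proof}

\end{document}
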